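\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\tuple}[1]{\vec{#1}}
\newcommand{\pad}[1]{\vec{#1}^{\,+}}
\newcommand{\indep}[3]{#2 ~\bot_{#1}~ #3}
\newcommand{\indepc}[2]{#1 ~\bot~ #2}
\newcommand{\dom}{\mathrm{Dom}}

\newtheorem{theo}{Theorem}[section]
\newdefinition{defin}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newproof{proof}{Proof}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{Existential Second Order Properties of Teams\\
\large{On a short proof of Galliani's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galliani proved that inclusion/exclusion logic and independence logic define
exactly the existential second order properties of nonempty teams. We give a
short, self-contained proof. Every literal containing a relation variable,
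negated or not, is replaced by an inclusion atom, and the connectives and first
order quantifiers are left as they are. No Skolem functions, dependence atoms or
auxiliary connectives are needed. The equivalence of the two logics follows as a
corollary.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Whether two variables depend on each other cannot be read off a single
assignment. For this reason, \emph{logics of imperfect information} such as
dependence logic \cite{vaananen07} evaluate their formulas in sets of
assignments, or \emph{teams} \cite{hodges97}. A team is essentially a relation,
so an open formula defines a property of relations, and one may ask which
properties are obtained in this way.

Gr\"adel and V\"a\"an\"anen \cite{gradel13} asked this question for
\emph{independence logic}, and Galliani \cite{galliani12} answered it: over
nonempty teams, the definable properties are those of existential second order
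logic, $\Sigma^1_1$, and the same is true for \emph{inclusion/exclusion logic}
(I/E logic). The upper bound is routine. The substance of the theorem is the
translation of $\Sigma^1_1$ into these two logics.

Galliani's translation, like the one of Kontinen and V\"a\"an\"anen for
dependence logic \cite{kontinen09}, starts from a Skolem normal form in which
each function variable has one fixed tuple of arguments. The functions are then
described by dependence atoms, and these by exclusion atoms. Three more
translations between atoms lead to independence logic. R\"onnholm
\cite{ronnholm18} later gave a compositional translation into I/E logic, which
stores a relation $R$ as the set of values of a tuple $\tuple p$ and turns
$R\tuple t$ into $\tuple t \subseteq \tuple p$ and $\lnot R \tuple t$ into
$\tuple t ~|~ \tuple p$. Here the difficulty is disjunction: when a team is
split, $\tuple p$ may lose values, and an exclusion atom may become true for the
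wrong reason.\footnote{In the model $\{0,1\}$, the team in which $p$ takes both
values satisfies $\exists x (x ~|~ p \vee x ~|~ p)$, although
$\exists x(\lnot Rx \vee \lnot Rx)$ is false of the full relation.} R\"onnholm
overcomes this by introducing a \emph{term value preserving disjunction} and
proving that it is definable in I/E logic.

In the proof given here this difficulty does not arise. We use a second tuple
$\tuple q$, we require once, outside all disjunctions, that $\tuple p$ and
$\tuple q$ have no value in common, and we translate
\[
  R\tuple t \quad\mbox{as}\quad \tuple t \subseteq \tuple p, \qquad\qquad
  \lnot R \tuple t \quad\mbox{as}\quad \tuple t \subseteq \tuple q .
\]
Nothing else in the formula is changed. A loss of values of $\tuple p$ or
$\tuple q$ can now only make a literal harder to satisfy, which gives one
direction. If the team is split without looking at $\tuple p$ and $\tuple q$,
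then a nonempty part loses none of their values, which gives the other. One extra
coordinate takes care of empty and full relations.

Several ingredients come from earlier work. The closest is Theorem 16(a) of
Galliani and Hella \cite{gallianihella13}, which translates the \emph{positive}
occurrences of a relation symbol into inclusion atoms and quantifies a new copy
of $\tuple p$ at each disjunction. Our Lemmas \ref{lemma:sound} and
\ref{lemma:complete} adapt their argument, and show that for our purposes the
copies are unnecessary. A tuple for the complement of a relation appears in
\cite{ronnholm19}, where it serves the opposite purpose of eliminating inclusion
atoms from sentences, again with a modified disjunction. Recovering quantified
relations from a set of non-conflicting literals is also the idea behind the
games of Hoelzel and Wilke \cite{hoelzel21}. For independence logic we use a
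variant of a formula of \cite{galliani12} and an observation of Galliani and
V\"a\"an\"anen \cite{gallianivaananen14}. Our contribution is the resulting
translation and its proof; the characterization itself is Galliani's.

Section \ref{sect:team} recalls the definitions and the upper bound. Section
\ref{sect:inc} proves what we need about inclusion atoms, and Section
\ref{sect:defin} derives the theorem and its corollaries. The only outside result
that we use is Fagin's theorem, in the last corollary.

\section{Team semantics}
\label{sect:team}

Everything in this section is known, and a reader familiar with the subject needs
only the notation.

\subsection{I/E logic and independence logic}

As in \cite{galliani12}, models have at least two elements, formulas are in
negation normal form, and the semantics is the \emph{lax} one. Models may be
infinite and signatures are arbitrary. We write $M$ both for a model and for its
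domain, and $\tuple t\langle s \rangle$ for the value of a tuple of terms under
an assignment $s$.

\begin{defin}[Teams]
A \emph{team} $X$ over $M$ is a set of assignments into $M$ with a common domain
$\dom(X)$. For a tuple of terms $\tuple t$, a tuple of distinct variables
$\tuple x$, a set $B \subseteq M^{|\tuple x|}$ and a function
$H: X \rightarrow \mathcal P(M)$, we put
\begin{align*}
  X(\tuple t) &= \{\tuple t\langle s\rangle : s \in X\},\\
  X[B/\tuple x] &= \{s[\tuple b/\tuple x] : s \in X,\ \tuple b \in B\},\\
  X[H/x] &= \{s[m/x] : s \in X,\ m \in H(s)\}.
\end{align*}
If no variable of $\tuple x$ is in $\dom(X)$, an \emph{extension of $X$ to
$\tuple x$} is a team with domain $\dom(X) \cup \tuple x$ whose restriction to
$\dom(X)$ is $X$.
\end{defin}

\begin{defin}[Lax semantics]
For a team $X$ whose domain contains the free variables of $\phi$, the relation
$M \models_X \phi$ is given by these rules:
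\begin{description}
\item[TS-atom:] For a first order literal $\lambda$, $M \models_X \lambda$ iff
  $M \models_s \lambda$ for all $s \in X$;
\item[TS-inc:] $M \models_X \tuple t_1 \subseteq \tuple t_2$ iff
  $X(\tuple t_1) \subseteq X(\tuple t_2)$;
\item[TS-exc:] $M \models_X \tuple t_1 ~|~ \tuple t_2$ iff
  $X(\tuple t_1) \cap X(\tuple t_2) = \emptyset$;
\item[TS-indep:] $M \models_X \indep{\tuple t_1}{\tuple t_2}{\tuple t_3}$ iff,
  whenever $s, s' \in X$ agree on $\tuple t_1$, some $s'' \in X$ agrees with $s$
  on $\tuple t_1 \tuple t_2$ and with $s'$ on $\tuple t_3$;
\item[TS-$\wedge$:] $M \models_X \psi \wedge \theta$ iff $M \models_X \psi$ and
  $M \models_X \theta$;
\item[TS-$\vee$:] $M \models_X \psi \vee \theta$ iff $X = Y \cup Z$ with
  $M \models_Y \psi$ and $M \models_Z \theta$;
\item[TS-$\exists$:] $M \models_X \exists x \psi$ iff $M \models_{X[H/x]} \psi$
  for some $H : X \rightarrow \mathcal P(M) \setminus \{\emptyset\}$;
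\item[TS-$\forall$:] $M \models_X \forall x \psi$ iff $M \models_{X[M/x]} \psi$.
\end{description}
In \textbf{TS-inc} and \textbf{TS-exc} the two tuples have the same length.
\end{defin}

\emph{I/E logic} is first order logic with inclusion and exclusion atoms, and
\emph{independence logic} is first order logic with independence atoms. An
independence atom with $\tuple t_1$ empty is called \emph{pure} and is written
$\indepc{\tuple t_2}{\tuple t_3}$. It says that
$X(\tuple t_2 \tuple t_3) = X(\tuple t_2) \times X(\tuple t_3)$. We write
$\tuple t = \tuple u$ for $\bigwedge_j t_j = u_j$ and $\tuple t \neq \tuple u$
for $\bigvee_j t_j \neq u_j$.

Three facts follow directly from the rules.
\begin{description}
\item[F1:] The empty team satisfies every formula.
\item[F2:] A quantifier-free first order formula holds in a team iff it holds in
  each of its assignments. (At a disjunction, give to each disjunct the
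  assignments which satisfy it.)
\item[F3:] For $\tuple x$ outside $\dom(X)$, we have
  $M \models_X \exists \tuple x \psi$ iff $\psi$ holds in some extension $Y$ of
  $X$ to $\tuple x$. (For one variable, $Y$ corresponds to
  $H(s) = \{m : s[m/x] \in Y\}$; for several, iterate.)
\end{description}

\subsection{The upper bound}

A \emph{$\Sigma^1_1$ formula} $\Phi(A)$ has the form
$\exists R_1 \ldots R_n\, \alpha$, where $\alpha$ is a first order sentence which
may contain the relation variables $A, R_1, \ldots, R_n$. As usual, quantified
functions can be replaced by their graphs. For completeness, we include the
standard proof of the easy half of the characterization.

\begin{theo}[\cite{gradel13,galliani12}]
\label{theo:upper}
Let $\phi$ be a formula built from any of the above atoms, and let $\tuple v$ be
a tuple of distinct variables containing its free variables. Then there is a
$\Sigma^1_1$ formula $\Phi(A)$ such that
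\[
  M \models_X \phi \Leftrightarrow M \models \Phi(X(\tuple v))
\]
for all models $M$ and all teams $X$ with $\tuple v \subseteq \dom(X)$.
\end{theo}
\begin{proof}
We use induction on $\phi$, for all $\tuple v$ at once. Let $\Psi$ and $\Theta$
denote the translations of $\psi$ and $\theta$.
\begin{enumerate}
\item The rule for a literal or an atom is a first order statement about
  $X(\tuple v)$.
\item For $\psi \wedge \theta$, take $\Psi(A) \wedge \Theta(A)$.
\item For $\psi \vee \theta$, take
  $\exists B C (\forall \tuple v (A \tuple v \leftrightarrow B \tuple v \vee C \tuple v)
  \wedge \Psi(B) \wedge \Theta(C))$.
  Teams $Y, Z$ yield $B = Y(\tuple v)$ and $C = Z(\tuple v)$. Conversely,
  $B, C$ yield $Y = \{s \in X : s(\tuple v) \in B\}$ and
  $Z = \{s \in X : s(\tuple v) \in C\}$.
\item For $\exists x \psi$, let $\tuple u$ be $\tuple v$ with $x$ removed if it
  occurs, so that $\exists x A \tuple v$ defines $X(\tuple u)$. Translate $\psi$
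  with respect to $\tuple u x$, and take
  $\exists B(\forall \tuple u(\exists x B \tuple u x \leftrightarrow \exists x A \tuple v)
  \wedge \Psi(B))$.
  A function $H$ yields $B = X[H/x](\tuple u x)$. Conversely, $B$ yields
  $H(s) = \{m : s(\tuple u)m \in B\}$.
\item For $\forall x \psi$, in the same notation, take
  $\exists B(\forall \tuple u x(B \tuple u x \leftrightarrow \exists x A \tuple v)
  \wedge \Psi(B))$.
\end{enumerate}
In each case, the second order quantifiers can be renamed apart and moved across
the conjunctions to the front. \qed
\end{proof}

In particular, the satisfaction of a formula depends only on the restriction of
the team to its free variables. This property, \emph{locality}, allows us to
assume that newly quantified variables lie outside the domain of the team.

\section{Inclusion atoms in logic}
\label{sect:inc}

In Subsection \ref{subsect:lit} we use inclusion atoms to replace relation
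variables. In Subsection \ref{subsect:incind} we define these atoms in
independence logic.

\subsection{Literals as inclusion atoms}
\label{subsect:lit}

For a nonempty tuple $\tuple t = t_1 \ldots t_k$ of terms or of elements, let
\[
  \pad t = t_1 \ldots t_k t_1 .
\]
We will store a tuple $\tuple a$ as $\pad a$. The only purpose of this padding is
to leave some tuples unused: in a nonempty team every variable must take some
value, even if the relation to be stored is empty.

Fix a first order sentence $\alpha$, in negation normal form and with no variable
quantified twice, which may contain relation variables $R_0, \ldots, R_n$ of
positive arities $k_0, \ldots, k_n$. For each $i$, fix two tuples $\tuple p_i$
and $\tuple q_i$ of $k_i + 1$ variables which do not occur in $\alpha$.
Repetitions are allowed in these tuples.

\begin{defin}[The translation]
For a subformula $\beta$ of $\alpha$, the formula $\beta^*$ is obtained by
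replacing each literal $R_i \tuple t$ with $\pad t \subseteq \tuple p_i$ and each
literal $\lnot R_i \tuple t$ with $\pad t \subseteq \tuple q_i$.
\end{defin}

\begin{defin}[Sound and complete teams]
Let $N = (M, R_0, \ldots, R_n)$ be an expansion of $M$. A team $Y$ whose domain
contains all $\tuple p_i$ and $\tuple q_i$ is \emph{sound} for $N$ if, for all
$i$ and all $\tuple a \in M^{k_i}$,
\[
  \pad a \in Y(\tuple p_i) \Rightarrow \tuple a \in R_i
  \qquad\mbox{and}\qquad
  \pad a \in Y(\tuple q_i) \Rightarrow \tuple a \notin R_i .
\]
It is \emph{complete} for $N$ if the two converse implications hold.
\end{defin}

\begin{lemma}
\label{lemma:sound}
Let $\beta$ be a subformula of $\alpha$. If $Y$ is sound for $N$ and
$M \models_Y \beta^*$, then $N \models_s \beta$ for all $s \in Y$.
\end{lemma}
\begin{proof}
We use induction on $\beta$. Let $s \in Y$.
\begin{enumerate}
\item If $\beta$ is $R_i \tuple t$, then
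  $(\tuple t\langle s\rangle)^+ \in Y(\tuple p_i)$, and so
  $\tuple t\langle s \rangle \in R_i$. The case of $\lnot R_i \tuple t$ is the
  same, with $\tuple q_i$. Other literals are unchanged.
\item Conjunction is immediate. For $\gamma_1 \vee \gamma_2$, the assignment $s$
  lies in a subteam of $Y$ which satisfies some $\gamma_j^*$. A subteam of a
  sound team is sound, so $N \models_s \gamma_j$.
\item If $\beta$ is $\exists y \gamma$ or $\forall y \gamma$, then $\gamma^*$
  holds in some $Y[H/y]$, where $H(s) \neq \emptyset$ in the first case and
  $H(s) = M$ in the second. This team is sound, because $y$ is not in any
  $\tuple p_i$ or $\tuple q_i$. Hence $N \models_{s[m/y]} \gamma$ for all
  $m \in H(s)$, and $N \models_s \beta$. \qed
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lemma:complete}
Let $W$ be complete for $N$, with no variable of $\alpha$ in its domain. If
$N \models \alpha$, then $M \models_W \alpha^*$.
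\end{lemma}
\begin{proof}
Let $\beta(\tuple x)$ be an occurrence of a subformula of $\alpha$, where
$\tuple x$ lists the variables quantified above it. We prove by induction on
$\beta$ that, for every $B \subseteq M^{|\tuple x|}$,
\[
  N \models \beta(\tuple b) \mbox{ for all } \tuple b \in B
  \quad\Rightarrow\quad M \models_{W[B/\tuple x]} \beta^* .
\]
The lemma is the case in which $\beta = \alpha$ and $B$ consists of the empty
tuple. By \textbf{F1}, we may assume that $B \neq \emptyset$.
\begin{enumerate}
\item If $\beta$ is $R_i \tuple t$ and $s \in W[B/\tuple x]$, then
  $\tuple t \langle s \rangle \in R_i$, and so
  $(\tuple t\langle s\rangle)^+ \in W(\tuple p_i) = W[B/\tuple x](\tuple p_i)$.
  The case of $\lnot R_i \tuple t$ is the same, with $\tuple q_i$. Other literals
  are unchanged.
\item Conjunction is immediate. For $\gamma_1 \vee \gamma_2$, let
  $B_j = \{\tuple b \in B : N \models \gamma_j(\tuple b)\}$. Then
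  $W[B/\tuple x] = W[B_1/\tuple x] \cup W[B_2/\tuple x]$, and $W[B_j/\tuple x]$
  satisfies $\gamma_j^*$ by the induction hypothesis.
\item If $\beta$ is $\exists y \gamma$ or $\forall y \gamma$, let
  $C = \{\tuple b m : \tuple b \in B,\ N \models \gamma(\tuple b, m)\}$. By the
  induction hypothesis, $W[C/\tuple x y]$ satisfies $\gamma^*$. In the first case
  every $\tuple b \in B$ has a witness $m$, so this team is an extension of
  $W[B/\tuple x]$ to $y$. In the second case $C = B \times M$, so it is
  $W[B/\tuple x][M/y]$. \qed
\end{enumerate}
\end{proof}

\subsection{Inclusion atoms in independence logic}
\label{subsect:incind}

Galliani \cite{galliani12} defines inclusion by testing whether a new tuple is
independent of two universally quantified variables. In the following variant of
his formula, the team in which the test is made is uniquely determined, so that
one computation proves both directions.

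\begin{propo}
\label{propo:incind}
If $u_1, u_2, u_3$ and $\tuple z$ are new variables, then
$\tuple t_1 \subseteq \tuple t_2$ is equivalent to
$\forall u_1 u_2 u_3 \exists \tuple z\, (\theta \wedge \indepc{\tuple z}{u_1 u_2})$,
where $\theta$ is
\[
  (u_1 = u_2 \wedge u_2 = u_3 \wedge \tuple z = \tuple t_1) \vee
  ((u_1 \neq u_2 \vee u_2 \neq u_3) \wedge \tuple z = \tuple t_2).
\]
\end{propo}
\begin{proof}
By \textbf{F1}, it suffices to consider a nonempty team $X$. By \textbf{F2},
exactly one extension $Y$ of $X[M^3/u_1u_2u_3]$ to $\tuple z$ satisfies $\theta$:
the one in which $\tuple z$ copies $\tuple t_1$ when $u_1, u_2, u_3$ are all
equal, and copies $\tuple t_2$ otherwise. Since $M$ has at least two elements,
for all $m, m' \in M$ we have
\[
  \{s(\tuple z) : s \in Y,\ s(u_1u_2) = mm'\} =
  \begin{cases}
    X(\tuple t_1) \cup X(\tuple t_2) & \mbox{if } m = m',\\
    X(\tuple t_2) & \mbox{if } m \neq m',
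  \end{cases}
\]
and both cases occur. The atom $\indepc{\tuple z}{u_1u_2}$ holds in $Y$ iff this
set is the same for all pairs $mm'$, that is, iff
$X(\tuple t_1) \subseteq X(\tuple t_2)$. \qed
\end{proof}

\section{Definability in I/E logic and in independence logic}
\label{sect:defin}

We can now prove the converse of Theorem \ref{theo:upper}.

\begin{theo}[Galliani \cite{galliani12}]
\label{theo:main}
For every $\Sigma^1_1$ formula $\Phi(A)$ and every tuple $\tuple v$ of distinct
variables whose length is the arity of $A$, there is a formula $\phi(\tuple v)$
of I/E logic such that
\[
  M \models_X \phi \Leftrightarrow M \models \Phi(X(\tuple v))
\]
for all models $M$ and all nonempty teams $X$ with $\tuple v \subseteq \dom(X)$.
\end{theo}
\begin{proof}
Write $R_0$ for $A$, and let $\Phi = \exists R_1 \ldots R_n\, \alpha$, where
$\alpha$ is as in Subsection \ref{subsect:lit} and contains no variable of
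$\tuple v$.\footnote{Assuming positive arities is harmless. A quantified nullary
$R$ can be replaced by $\exists x R'x$ with $R'$ unary. If $A$ is nullary, then
it is true for every nonempty team: replace it by $\forall x (x = x)$ and omit
the index $0$ throughout.} Let $\tuple p_0 = \pad v$, let all other $\tuple p_i$
and all $\tuple q_i$ consist of pairwise distinct new variables, and put
\begin{equation}
\label{eq:phi}
  \phi \;:=\; \exists \tuple p_1 \ldots \tuple p_n\, \tuple q_0 \ldots \tuple q_n
  \Big( \bigwedge_{i=0}^n (\tuple p_i ~|~ \tuple q_i) \;\wedge\; \alpha^* \Big).
\end{equation}
By locality, we may assume that $\dom(X) = \tuple v$.

Suppose that $M \models_X \phi$. By \textbf{F3}, some extension $Y$ of $X$
satisfies the conjunction in (\ref{eq:phi}). For $i = 0, \ldots, n$, define
\[
  R_i = \{\tuple a \in M^{k_i} : \pad a \in Y(\tuple p_i)\}.
\]
Then $R_0 = X(\tuple v)$. The team $Y$ is sound for $N = (M, R_0, \ldots, R_n)$:
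the first implication holds by definition, and the second because
$Y(\tuple q_i)$ is disjoint from $Y(\tuple p_i)$. As $Y$ is nonempty, Lemma
\ref{lemma:sound} gives $N \models \alpha$, and so
$M \models \Phi(X(\tuple v))$.

Conversely, suppose that $N = (M, R_0, \ldots, R_n)$ satisfies $\alpha$, where
$R_0 = X(\tuple v)$. Fix two distinct elements $0$ and $1$ of $M$, and define
subsets of $M^{k_i+1}$ by
\begin{align*}
  P_0 &= \{\pad a : \tuple a \in R_0\} = X(\tuple p_0),\\
  P_i &= \{\pad a : \tuple a \in R_i\} \cup \{0 \ldots 01\} && (1 \leq i \leq n),\\
  Q_i &= M^{k_i+1} \setminus P_i && (0 \leq i \leq n).
\end{align*}
Neither $0 \ldots 01$ nor $1 \ldots 10$ has the form $\pad a$. Therefore
$\pad a \in Q_i$ whenever $\tuple a \notin R_i$, and $1 \ldots 10 \in Q_i$. In
particular all these sets are nonempty, so
\[
  W = X[P_1/\tuple p_1] \ldots [P_n/\tuple p_n][Q_0/\tuple q_0] \ldots [Q_n/\tuple q_n]
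\]
is an extension of $X$ with
\begin{equation}
\label{eq:prod}
  W(\tuple p_i \tuple q_i) = P_i \times Q_i \qquad (0 \leq i \leq n).
\end{equation}
Thus $W$ satisfies the exclusion atoms and is complete for $N$. By Lemma
\ref{lemma:complete} it also satisfies $\alpha^*$, and hence
$M \models_X \phi$. \qed
\end{proof}

The same witness $W$ serves for independence logic. We use the observation from
\cite{gallianivaananen14} that two independent tuples which are never equal have
no value in common.

\begin{coro}
\label{coro:ind}
Theorem \ref{theo:main} also holds with independence logic in place of I/E logic,
even if only pure independence atoms are allowed.
\end{coro}
\begin{proof}
In (\ref{eq:phi}), replace each $\tuple p_i ~|~ \tuple q_i$ by
$(\indepc{\tuple p_i}{\tuple q_i}) \wedge \tuple p_i \neq \tuple q_i$. This
formula implies $\tuple p_i ~|~ \tuple q_i$, because by independence a common
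value would be taken by both tuples in a single assignment. It also holds in $W$,
by (\ref{eq:prod}) and the disjointness of $P_i$ and $Q_i$. So both directions of
the proof remain valid. Finally, rewrite the inclusion atoms of $\alpha^*$ by
Proposition \ref{propo:incind}. \qed
\end{proof}

By \textbf{F1}, the restriction to nonempty teams cannot be dropped from either
result: the equivalence extends to the empty team exactly when $\Phi(\emptyset)$
is true in all models.

The equivalence of the logics, which \cite{galliani12} and
\cite{gallianivaananen14} obtain by translating atoms into each other, now needs
no further construction.

\begin{coro}
I/E logic, independence logic and independence logic with only pure atoms have
the same expressive power with respect to formulas.
\end{coro}
\begin{proof}
Translate a formula of one of them into $\Sigma^1_1$ by Theorem
\ref{theo:upper}, and then into another by Theorem \ref{theo:main} or Corollary
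\ref{coro:ind}. The two formulas agree on nonempty teams, and the empty team
satisfies both. \qed
\end{proof}

By Fagin's theorem \cite{fagin74}, an isomorphism-closed class of finite
structures over a finite signature is in NP iff it is definable in $\Sigma^1_1$.
Together with Theorem \ref{theo:upper} and Corollary \ref{coro:ind}, this yields
Galliani's answer to the question of \cite{gradel13}.

\begin{coro}
Over the finite models of a finite signature, an isomorphism-invariant property
of nonempty teams is definable in independence logic iff it is in NP.
\end{coro}

The form of (\ref{eq:phi}) gives some additional information. Exclusion is needed
only once for each relation variable, directly after an initial block of
existential quantifiers, and the rest of the formula belongs to inclusion logic.
Moreover, the quantifier step of Lemma \ref{lemma:complete} keeps all witnesses
instead of selecting one, so that, unlike Skolemization, the proof does not use
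the Axiom of Choice. On the other hand, the padding raises arities by one. This
is immaterial for Galliani's theorem, but it means that the argument does not
recover R\"onnholm's refinement for fixed arities \cite{ronnholm18}.

\begin{thebibliography}{99}

\bibitem{fagin74}
R.~Fagin. Generalized first-order spectra and polynomial-time recognizable sets.
In \emph{Complexity of Computation}, SIAM-AMS Proceedings 7, pages 43--73, 1974.

\bibitem{galliani12}
P.~Galliani. Inclusion and exclusion dependencies in team semantics: On some
logics of imperfect information. \emph{Annals of Pure and Applied Logic},
163(1):68--84, 2012. arXiv:1106.1323.

\bibitem{gallianihella13}
P.~Galliani and L.~Hella. Inclusion logic and fixed point logic. In
\emph{Computer Science Logic 2013}, LIPIcs 23, pages 281--295, 2013.
arXiv:1304.4267.

\bibitem{gallianivaananen14}
P.~Galliani and J.~V\"a\"an\"anen. On dependence logic. In \emph{Johan van
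Benthem on Logic and Information Dynamics}, pages 101--119. Springer, 2014.
arXiv:1305.5948.

\bibitem{gradel13}
E.~Gr\"adel and J.~V\"a\"an\"anen. Dependence and independence.
\emph{Studia Logica}, 101(2):399--410, 2013. arXiv:1208.5268.

\bibitem{hodges97}
W.~Hodges. Compositional semantics for a language of imperfect information.
\emph{Logic Journal of the IGPL}, 5(4):539--563, 1997.

\bibitem{hoelzel21}
M.~Hoelzel and R.~Wilke. On the union closed fragment of existential
second-order logic and logics with team semantics. \emph{Logical Methods in
Computer Science}, 17(3):14:1--14:32, 2021. arXiv:1910.06057.

\bibitem{kontinen09}
J.~Kontinen and J.~V\"a\"an\"anen. On definability in dependence logic.
\emph{Journal of Logic, Language and Information}, 18(3):317--332, 2009.

\bibitem{ronnholm18}
R.~R\"onnholm. Capturing $k$-ary existential second order logic with $k$-ary
inclusion-exclusion logic. \emph{Annals of Pure and Applied Logic},
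169(3):177--215, 2018. arXiv:1502.05632.

\bibitem{ronnholm19}
R.~R\"onnholm. The expressive power of $k$-ary exclusion logic. \emph{Annals of
Pure and Applied Logic}, 170(9):1070--1099, 2019. arXiv:1605.01686.

\bibitem{vaananen07}
J.~V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
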